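\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\bM}{\mathbf M}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
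\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine strata of hypersurfaces in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We stratify the moduli space of ample divisors in complex abelian varieties by the topological Euler characteristic of the divisor, and prove that every stratum is affine. There is no restriction on the type of the polarization or on the singularities. In particular:
\begin{enumerate}
\item The moduli spaces of smooth ample hypersurfaces in abelian varieties are affine, and so are the universal Severi varieties of abelian surfaces.
\item In a family of ample divisors, the Euler characteristic jumps in pure codimension one. It must jump if the base is complete and the family is not isotrivial.
\item The Euler characteristic of the theta divisor defines a stratification of $A_g$ by affine varieties.
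\end{enumerate}

The proof constructs a discriminant for each stratum from the top Chern class of a nef vector bundle on the graph of the logarithmic Gauss map. Two cosections of this bundle determine the support of the discriminant: a residue, and a period along a vanishing cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Two basic questions about a non-compact moduli space are whether it contains complete curves and whether it is affine. We answer both for hypersurfaces in abelian varieties, smooth or singular.

\subsubsection{Moduli of hypersurfaces}

Smooth hypersurfaces in projective space have an affine moduli space, because they form the complement of a discriminant. For complete intersections the question is already delicate \cite{Be14}. Among singular hypersurfaces, the classical case is the theorem of Diaz and Harris that nodal plane curves of given degree and genus form an affine variety \cite{DH88}.

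The moduli of smooth ample hypersurfaces in abelian varieties were studied by Catanese--Lee \cite{CL19} and Javanpeykar--Mathur \cite{JM22}. Here the ambient variety moves, and its own moduli space contains complete curves. For principal polarizations, Mumford \cite{Mu83} showed that the singular theta divisors are cut out by a cusp form, so the smooth ones form an affine variety. Yoshikawa \cite{Yo99} described the discriminant of a multiple of a principal polarization in terms of modular forms. These are the closest earlier results that we know, and both concern only the locus of smooth divisors.

\subsubsection{Stratifications by singularities}

In positive characteristic, $A_g$ has the Ekedahl--Oort stratification, whose strata are quasi-affine \cite{Oo01}. Over $\CC$ it is usually stratified by the singularities of the theta divisor, using either the dimension of the singular locus \cite{AM67} or the degree of the Gauss map \cite{CGS17, CK22}. Neither stratification has affine strata. Indeed, both invariants are constant on non-hyperelliptic Jacobians, and these move in complete curves once $g\geq 4$.

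This leaves the problem of finding an invariant of the singularities whose level sets are affine. We show that the Euler characteristic is one, for every polarization.

\subsection{The Euler stratification}

\subsubsection{The setup}

Fix $g\geq 2$ and a polarization type $\bd=(d_1,\dots,d_g)$, and put $N=g!\,d_1\cdots d_g$. Let $\bM_\bd$ be the coarse moduli space of pairs $(A,D)$, where $A$ is a torsor under a complex abelian $g$-fold and $D\subset A$ is an effective ample divisor of type $\bd$. It is separated and of finite type \cite{Al02}. The divisor may be reducible or non-reduced. We set
\[
e(D):=(-1)^{g-1}\chi(D)=(-1)^g\chi(A\setminus D),
\]
where $\chi(D)$ is the topological Euler characteristic of the support. The \emph{Euler stratum} $\bM_\bd(e)$ is the locus where $e(D)=e$.

\subsubsection{The main theorem}

\begin{theorem}[Proposition~\ref{prop:degree}, Lemma~\ref{lem:special} and \S\ref{ss:proof}]\label{thm:main}
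The function $e$ is lower semicontinuous on $\bM_\bd$ and takes values in $\{1,\dots,N\}$. Every Euler stratum $\bM_\bd(e)$, with its reduced structure, is affine.
\end{theorem}

\begin{remark}
For hypersurfaces in algebraic tori, the jump locus of the Euler characteristic is the Euler discriminant of Esterov \cite{Es13}. See also \cite{TW24, MH25}, whose terminology we follow.
\end{remark}

\subsection{Applications}

\subsubsection{Smooth and nodal hypersurfaces}

By a \emph{node} we mean an ordinary double point.

\begin{corollary}[\S\ref{ss:nodal}]\label{cor:nodal}
For every $\delta\geq 0$, the locus in $\bM_\bd$ of divisors with exactly $\delta$ nodes and no other singularities is locally closed and affine. In particular, the moduli space of smooth ample hypersurfaces of type $\bd$ is affine.
\end{corollary}

For $g=2$ this is the analogue of the Diaz--Harris theorem, with the abelian surface allowed to vary.

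\subsubsection{Jumps in families}

\begin{corollary}[\S\ref{ss:jumps}]\label{cor:jumps}
Consider a family of pairs $(A_b,D_b)$ over an irreducible variety $B$.
\begin{enumerate}
\item The locus where $\chi(D_b)$ differs from its generic value is empty or of pure codimension one.
\item If $B$ is complete and its image in $\bM_\bd$ has dimension $m$, then $\chi(D_b)$ takes at least $m+1$ values.
\end{enumerate}
\end{corollary}

For other irregular ambient varieties, (2) can fail. In \S\ref{ss:example} we give a fixed surface carrying a complete non-isotrivial family of smooth ample curves.

\subsubsection{Theta divisors}

For $\bd=(1,\dots,1)$ we have $\bM_\bd=A_g$, and Theorem~\ref{thm:main} reads as follows.

\begin{corollary}
For every integer $c$, the locus $\{(A,\Theta)\in A_g \mid \chi(\Theta)=c\}$ is locally closed and affine.
\end{corollary}

\subsection{The method}

Let $\theta$ be an equation of $D$. Its first jet defines a rational section of a $\PP^g$-bundle over $A$. On the graph of this section there is a universal quotient bundle $Q$ of rank $g$, and $c_g(Q)$ has degree $e(D)$. In a family, we intersect $c_g(Q)$ with the divisor of $\theta$ and push forward to the base. The result is a divisor $R$ whose class and support can both be controlled.

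The class is controlled by the nefness of $Q$, which makes $R$ the sum of a nef class and the pull-back of an ample class. The support is controlled by \emph{cosections}, that is, morphisms $Q\to\cO$. A surjective cosection kills $c_g(Q)$. This is the elementary fact behind the cosection localization of Kiem--Li \cite{KL13}.

A residue cosection removes the horizontal part of the divisor of $\theta$, so that $R$ is supported off the stratum. Where the abelian variety degenerates, a period cosection removes every component along which $\theta$ fails to vanish. This forces $R$ to contain the whole boundary, and affineness follows.

\subsection{Plan of the paper}

Section~\ref{sec:gauss} introduces $Q$ and its residue cosection. In Section~\ref{sec:family} we describe the universal family and extend $Q$ over its boundary. Section~\ref{sec:estimates} contains two estimates for theta functions. The divisor $R$ is constructed in Section~\ref{sec:disc}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:affine}. The corollaries and the example are in Section~\ref{sec:appl}.

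\subsection{Notations}

We work over $\CC$, and varieties are irreducible unless they are strata. The projective bundle $\PP(W)$ parameterizes lines in $W$. For a symmetric matrix $Y$ we write $Y[x]={}^tx\,Yx$.

We use the following facts freely. Quotients and extensions of nef bundles are nef, and a nef bundle of rank $m$ has $\int c_m\geq0$ on every $m$-dimensional projective variety \cite[Theorems 6.2.12 and 8.2.1]{La04}. By Chevalley's theorem, a separated algebraic space of finite type is affine if it is the image of an affine scheme under a finite morphism \cite[III.4.1]{Kn71}.

\section{The logarithmic Gauss map}\label{sec:gauss}

\subsection{The graph and its quotient bundle}

A \emph{family} over a variety $B$ consists of an abelian scheme $\pi\colon\cA\to B$ of relative dimension $g$, a relatively ample line bundle $L$, and a section $\theta$ of $L$ that is non-zero on every fiber. Let $\cD$ be the divisor of $\theta$, and put $U=\cA\setminus\cD$.

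The bundle $E=\Omega_{\cA/B}$ is the pull-back of the Hodge bundle. The twisted jet bundle $\cC:=J^1_{\cA/B}(L)\otimes L^{-1}$ fits in an exact sequence
\begin{equation}\label{eq:jet}
0\longrightarrow E\longrightarrow\cC\stackrel{r}{\longrightarrow}\cO\longrightarrow0,
\end{equation}
which does not change if $L$ is twisted by a line bundle from $B$.

The jet $j^1\theta\colon L^{-1}\to\cC$ defines a section of $\PP(\cC)$ over $U$. Its closure $\Gamma\subset\PP(\cC)$ is the \emph{graph} of the family. We put
\[
Q:=\cC/\cO(-1).
\]
If $Q$ has a surjective cosection over a variety $W$, then $c_g(Q)\cap[W]=0$ by the Whitney formula.

\subsection{The residue cosection}

\begin{lemma}\label{lem:cosection}
There is a dense open $B^\circ\subset B$ such that $r$ vanishes on $\cO(-1)$ at every point of $\Gamma$ over $\cD\cap\pi^{-1}(B^\circ)$. At these points $r$ induces a surjective cosection of $Q$.
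\end{lemma}

\begin{proof}
Over a dense open subset of $B$, the fibers of $\Gamma$ are the graphs of the fibers. So we may assume that $B$ is a point.

A point of $\Gamma$ over $\cD$ is the limit at $t=0$ of a holomorphic arc $z(t)$ that lies in $U$ for $t\neq0$. In a local trivialization, let $\theta(z(t))$ vanish to order $m\geq1$. By the chain rule, some $\partial_i\theta(z(t))$ vanishes to order at most $m-1$. Hence the limit of $[\theta:\partial_1\theta:\dots:\partial_g\theta]$ has first coordinate zero.
\end{proof}

\subsection{The degree}

Part (1) below is a form of the index theorems of Franecki--Kapranov \cite{FK00} and Huh \cite{Hu13}; compare also \cite{Alu99}. We include a direct proof.

\begin{proposition}\label{prop:degree}
Let $D\subset A$ be an ample divisor of type $\bd$ with graph $\Gamma$.
\begin{enumerate}
\item $\int_\Gamma c_g(Q)=e(D)$.
\item $e(D)>0$.
\item $N-e(D)$ is a sum of positive integers, one for each connected component of the singular locus of the scheme $D$. A node contributes $1$.
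\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a Hermitian metric on $L=\cO(D)$. Its Chern connection gives a $C^\infty$ section $u$ of $\cC$ with $r(u)=1$. By Lemma~\ref{lem:cosection}, the image of $u$ in $Q$ has no zeros over $D$. Over $U$, the map $E\to Q$ is an isomorphism, and it identifies the image of $u$ with $\partial\varphi$, where $\varphi=-\log\|\theta\|^2$.

Thus $\varphi$ is an exhaustion function on $U$ with compact critical set. Computing the Euler class on a resolution of $\Gamma$ that is an isomorphism over $U$, we see that $\int_\Gamma c_g(Q)$ is the total index of $\partial\varphi$. The metric identification $\Omega_U\cong T_U$ is antilinear, so this is $(-1)^g$ times the total index of the gradient of $\varphi$. The latter is $\chi(U)$, by the Poincar\'e--Hopf theorem on a large sublevel set.

(2) Put $\xi=c_1(\cO(1))$. Since $\cC$ is an extension of trivial bundles, $\xi$ is nef and $c_g(Q)=\xi^g$. The map $r$ gives a non-zero section of $\cO(1)$ on $\Gamma$, which vanishes on the whole preimage of $D$ by Lemma~\ref{lem:cosection}. So $m\xi-L$ is effective on the normalization of $\Gamma$ for $m\gg0$. Hence $\xi$ is big, and $\xi^g>0$.

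(3) The graph is the blow-up of $A$ along the zero scheme of $j^1\theta$. If $F$ is the exceptional Cartier divisor, then $\xi=L-F$. Therefore
\[
N-e(D)=L^g-\xi^g=F\cdot\sum_{i=0}^{g-1}L^i\xi^{g-1-i}.
\]
Both $L$ and $\xi$ are nef, and $L+\xi$ is ample because $\cC^\vee\otimes L$ is. So every component of $F$ contributes positively. Over a node, $F$ is a full fiber $\PP^{g-1}$ of $\PP(E)$ with multiplicity one, and contributes $1$.
\end{proof}

\subsection{Specialization}

For a $g$-dimensional projective variety $W$ carrying a pull-back of $Q$, write $c(W)=\int_Wc_g(Q)$.

\begin{lemma}\label{lem:special}
Consider a family over a smooth curve $B$, let $e$ be the generic value of $e(D_b)$, and let $X\to\Gamma$ be a projective resolution of singularities. For every $b\in B$ we have $e(D_b)\leq e$. The number
\begin{equation}\label{eq:local}
\sum_{W\subset X_b}\ord_W(\theta)\,c(W),
\end{equation}
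summed over the components of the fiber, is zero if $e(D_b)=e$ and positive otherwise.
\end{lemma}

\begin{proof}
The bundle $Q$ is nef on each fiber, so all $c(W)\geq0$. Write $X_b=\sum m_WW$. By flatness and Proposition~\ref{prop:degree}(1), we have $\sum m_Wc(W)=e$.

Exactly one component $W_0$ dominates $A_b$. It satisfies $m_{W_0}=1$, $\ord_{W_0}(\theta)=0$ and $c(W_0)=e(D_b)$. Suppose that $W\neq W_0$ and $\ord_W(\theta)=0$. Then the generic point of $W$ lies over $U$, where $\Gamma\to\cA$ is an isomorphism. So the image of $W$ in $\Gamma$ has dimension less than $g$, and $c(W)=0$.

It follows that $e-e(D_b)$ and \eqref{eq:local} are both combinations, with positive coefficients, of the numbers $c(W)$ for which $\ord_W(\theta)>0$.
\end{proof}

In any family, the function $e(D_b)$ is constructible \cite{Ve76}. By Lemma~\ref{lem:special} it is therefore lower semicontinuous.

\section{The universal family}\label{sec:family}

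\subsection{Theta functions}

We recall some standard facts from \cite{Ig72} and \cite[Chapter 8]{BL04}.

\subsubsection{Charts}\label{sss:charts}

Let $\tau$ be a point of the Siegel upper half space, let $z\in\CC^g$, and put $Y=\im\tau$ and $y=\im z$. Let $\Lambda=\tau\ZZ^g+\diag(\bd)\ZZ^g$. The series
\[
\theta_a(\tau,z)=\sum_{m\in a+\ZZ^g}\exp\big(\pi i\,\tau[m]+2\pi i\,{}^tm z\big),\qquad a\in\diag(\bd)^{-1}\ZZ^g/\ZZ^g,
\]
form a basis of sections of a symmetric line bundle of type $\bd$ on $\CC^g/\Lambda$. They are orthonormal for the Haar probability measure and the metric
\begin{equation}\label{eq:norm}
\|F\|=\det(2Y)^{1/4}\,e^{-\pi Y^{-1}[y]}\,|F|.
\end{equation}

An element $\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\Sp_{2g}(\ZZ)$, with $J=\gamma_3\tau+\gamma_4$, gives new coordinates
\begin{equation}\label{eq:chart}
\tau'=(\gamma_1\tau+\gamma_2)J^{-1},\qquad z'={}^tJ^{-1}z,\qquad F'=\det(J)^{1/2}e^{\pi i(J^{-1}\gamma_3)[z]}F.
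\end{equation}
We call these coordinate systems \emph{charts}. In every chart the metric is given by \eqref{eq:norm}, and $\Lambda$ consists of the vectors $\tau m+k$ with $(m,k)$ in a fixed lattice of $\QQ^{2g}$. The polarization defines the length $|v|^2={}^t\bar v\,Y^{-1}v$ on $\CC^g$.

\subsubsection{The parameter space}

Take a neat principal congruence subgroup of sufficiently divisible level. Its elements preserve $\Lambda$. Acting through \eqref{eq:chart}, each of them multiplies all the $\theta_a$ by a common eighth root of unity. Passing to the quotient, we obtain:
\begin{enumerate}
\item a smooth quasi-projective variety $S$, finite over the moduli space of polarized abelian varieties of type $\bd$, and an abelian scheme $\cA\to S$;
\item a symmetric line bundle $\Theta$ on $\cA$, with the metric \eqref{eq:norm};
\item the space $V\subset H^0(\cA,\Theta)$ spanned by the $\theta_a$, which restricts isomorphically to the space of sections on each fiber.
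\end{enumerate}

Let $\lambda$ be the determinant of the Hodge bundle, with $\|dz_1\wedge\dots\wedge dz_g\|=\det(2Y)^{1/2}$. It extends to an ample class on the Satake compactification $S^*$. For odd $n$ we have $8\mid n^2-1$, and there is an isometric isomorphism
\begin{equation}\label{eq:cube}
\Theta^{n^2}\cong[n]^*\Theta\otimes\lambda^{(n^2-1)/2},
\end{equation}
given by the identity in the coordinates $(\tau,z)$.

Put $T=\PP(V)\times S$. The line bundle $\cL=\cO_{\PP(V)}(1)\boxtimes\Theta$ has a tautological section $\vartheta$, which defines a family over $T$. With the Fubini--Study metric on the first factor, $\vartheta$ has $L^2$-norm one on every fiber. Let $T(e)\subset T$ be the Euler strata.

The classifying map $T\to\bM_\bd$ is surjective. It is proper, since $T$ is proper over the moduli of polarized abelian varieties. Its fibers are finite, since only finitely many automorphisms of the variety $A$ preserve a given ample line bundle. So it suffices to prove Theorem~\ref{thm:main} for $T(e)$.

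\subsubsection{Reduction to even types}\label{sss:even}

The space $V$ for $\bd$ is a subspace of the one for $2\bd$. For a common level, this embeds the parameter space for $\bd$ as a closed subvariety of the one for $2\bd$. It replaces each divisor by its preimage under an isogeny of degree $2^g$, and so multiplies $e$ by $2^g$.

We may thus assume from now on that \emph{all $d_i$ are even}. Each fiber of $\Theta$ is then the square of an ample line bundle, and $V$ generates $\Theta$.

\subsection{Extension over the boundary}

\subsubsection{Periods}\label{sss:periods}

Let $\cC$ be the bundle \eqref{eq:jet} for $\Theta$. For $x\in A_s$, the line bundle $t_x^*\Theta_s\otimes\Theta_s^{-1}$, rigidified at the origin, defines an extension $G_x$ of $A_s$ by $\mathbb G_m$. These form a semiabelian scheme $G\to\cA$.

The cotangent space of $G_x$ at the identity is the twisted jet space of this line bundle at the origin. That space is the Baer difference of the extensions $\cC_x$ and $\cC_0$, and the action of $[-1]$ splits $\cC_0$. Hence $\cC$ is isomorphic to the bundle of invariant $1$-forms on $G$. By a \emph{period along} $k\in\Lambda$ we mean the functional on $\cC$ given by integration along a lift of $k$ to $H_1(G_x,\ZZ)$. Two periods along $k$ differ by a constant multiple of $r$.

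We make this explicit in a chart. Write elements of $\cC$ as pairs $(r,p)$, so that $j^1F=(F,dF)$. If $z$ is a lift of $x$, then $G_x$ is the quotient of $\CC^g\times\CC^*$ in which $\tau m+k\in\Lambda$ acts by
\[
(w,t)\longmapsto(w+\tau m+k,\;e^{-2\pi i\,{}^tmz}\,t).
\]
The pair $(r,p)$ corresponds to the form $p(dw)-r\,dt/t$. So for $k\in\Lambda\cap\RR^g$, a period $\sigma$ along $k$ satisfies
\begin{equation}\label{eq:period}
\sigma(j^1F)=\partial_kF+2\pi i\,lF\qquad\text{for some }l\in\ZZ.
\end{equation}

\subsubsection{The canonical extension}

Let $\ol\cA$ be a smooth projective compactification of $\cA$ with simple normal crossings boundary and a morphism to $S^*$.

\begin{proposition}\label{prop:extension}
The sequence \eqref{eq:jet} extends to an exact sequence of vector bundles
\[
0\longrightarrow\ol E\longrightarrow\ol\cC\stackrel{r}{\longrightarrow}\cO\longrightarrow0
\]
on $\ol\cA$ with the following properties.
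\begin{enumerate}
\item $\ol\cC$ is nef, and $\det\ol E$ is the pull-back of $\lambda$ from $S^*$.
\item Let $X$ be a complex manifold mapping to a disc $\Delta$, with central fiber supported on a simple normal crossings divisor. Let $X\to\ol\cA$ be a holomorphic map covering a map $\Delta\setminus\{0\}\to S$. Let $k\in\Lambda$ be a non-zero \emph{vanishing cycle}, that is, an element of the image of the logarithm of monodromy on $\Lambda\otimes\QQ$. Then near each point of the central fiber, every period along $k$ is single-valued and extends to a holomorphic functional on $\ol\cC|_X$ that is surjective on $\ol E|_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups $H^1(G_x)$ form an admissible variation of mixed Hodge structure on $\cA$ \cite{SZ85, Ka86}. It is an extension of $\QQ(-1)$ by $H^1(A_s)$, with $F^1=\cC$. Its local monodromy is unipotent because the level is neat.

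Let $\ol\cC$ be the extension of $F^1$ inside Deligne's canonical extension \cite{De70}. By admissibility, the graded pieces for the Hodge and weight filtrations together are locally free, which gives the exact sequence. The construction commutes with pull-back. The bundle $\ol E$ is nef by the Fujita--Kawamata semipositivity theorem (see \cite{FFS14}), and its determinant is pulled back from $S^*$ \cite[Chapter V]{FC90}. This proves (1).

For (2), let $\mathsf N$ be the logarithm of the monodromy of $H_1(G_x,\QQ)$ around a component of the central fiber. On $H_1(A_s,\QQ)$ it is a positive multiple of the logarithm of monodromy around $0\in\Delta$. The relative weight filtration $M$ of $\mathsf N$ therefore has $M_{-3}=0$, and $M_{-2}$ is the preimage of the space of vanishing cycles. Every lift of $k$ lies in $M_{-2}$, and $\mathsf NM_{-2}\subset M_{-4}=0$.

So a period along $k$ is a flat functional that is invariant under all local monodromies. It extends holomorphically to the canonical extension. Its restriction to $\ol E$ is integration along $k$. This is surjective, because in the chart \eqref{eq:orbit} below $k$ is a constant non-zero vector and $dz_1,\dots,dz_g$ is a frame of $\ol E$.
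\end{proof}

We keep the notation $Q$ for the quotient $\ol\cC/\cO(-1)$ on $\PP(\ol\cC)$. It is nef.

\section{Estimates for theta functions}\label{sec:estimates}

Fix $s\in S$ and write $A=A_s$. Let $\rho$ be the length of a shortest non-zero vector of $\Lambda$. For $x\in A$ put
\[
\beta(x)=\Big(\sum_a\|\theta_a(x)\|^2\Big)^{1/2}.
\]
This is the largest value of $\|F(x)\|$ over sections $F$ of $L^2$-norm at most one.

\subsection{The size of the linear system}

\begin{lemma}\label{lem:beta}
There is a constant $C_0$, depending only on $\bd$, such that whenever $\rho\leq1$ we have
\[
\exp(-C_0\rho^{-2})\leq\beta(x)\leq C_0\,\rho^{-g}\qquad\text{for all }x\in A.
\]
\end{lemma}

\begin{proof}
The function $\|F(x+z)\|^2e^{\pi|z|^2}$ is plurisubharmonic in $z$. So $\|F(x)\|^2$ is at most $e^\pi$ times the mean of $\|F\|^2$ over the unit ball around $x$. This ball covers each point of $A$ at most $(3/\rho)^{2g}$ times, and $A$ has volume $d_1\cdots d_g$. The upper bound follows.

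For the lower bound, write $\Theta_s=L_1^2$. Give $L_1$ a metric with translation invariant curvature, and choose a section $\phi$ with $\sup\|\phi\|=1$. By the theorem of the square, $t_a^*\phi\cdot t_{-a}^*\phi$ is a section of $\Theta_s$ for every $a\in A$, and the identification can be chosen isometric. This section has $L^2$-norm at most one. Averaging over $a$ gives
\begin{equation}\label{eq:square}
\log\beta(x)\geq2\int_A\log\|\phi\|,
\end{equation}
where the integral is for the Haar probability measure.

Let $\kappa$ be the covering radius of $\Lambda$, and choose $x_0$ with $\|\phi(x_0)\|=1$. The function $\log\|\phi(x_0+z)\|+\pi|z|^2/4$ is plurisubharmonic. So the mean of $\log\|\phi\|$ over the ball of radius $3\kappa$ around $x_0$ is at least $-9\pi\kappa^2/4$. The Voronoi cells that meet the concentric ball of radius $\kappa$ lie in the larger ball, and fill at least the fraction $3^{-2g}$ of it. Since $\log\|\phi\|\leq0$, we get
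\begin{equation}\label{eq:mean}
\int_A\log\|\phi\|\geq-3^{2g}\cdot9\pi\kappa^2/4.
\end{equation}

Finally, the Euclidean dual of $\Lambda$ is contained in $i\,d_g^{-1}\Lambda$, so its non-zero vectors have length at least $\rho/d_g$. The product of the covering radius of a lattice and the minimal length of its dual is bounded in terms of the dimension \cite{Ba93}. Hence $\kappa\rho$ is bounded in terms of $\bd$, and \eqref{eq:square} and \eqref{eq:mean} give the lower bound.
\end{proof}

\subsection{Short periods}

Along a short period, a theta function is a single Fourier mode up to an exponentially small error.

\begin{lemma}\label{lem:fourier}
Fix a chart and a non-zero $k\in\Lambda\cap\RR^g$. There is a constant $\alpha_0\in\RR$, independent of $\tau$, with the following property. If $|k|\leq1$ and $F$ is a section with $\sup\|F\|\leq M$, then at every point where $F\neq0$,
\[
\dist\Big(\frac{\partial_kF}{2\pi i\,F},\ \alpha_0+\ZZ\Big)\leq\frac{3M}{\|F\|}\exp\Big(-\frac{\pi}{4|k|^2}\Big).
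\]
\end{lemma}

\begin{proof}
The weight in \eqref{eq:norm} is invariant under $z\mapsto z+k$. So the automorphy factor of $k$ is a holomorphic function of $(\tau,z)$ of modulus one, that is, a constant $e^{2\pi i\alpha_0}$. Fix $z$ and expand
\[
F(z+wk)=\sum_{\nu\in\alpha_0+\ZZ}F_\nu\,e^{2\pi i\nu w},\qquad w\in\CC.
\]
Put $\alpha={}^tk\,Y^{-1}y$, and let $\|F_\nu\|$ denote $|F_\nu|$ multiplied by the weight \eqref{eq:norm} at $z$. Computing $F_\nu$ on the line $\im w=t$ gives
\[
\|F_\nu\|\leq M\exp\big(2\pi t(\nu+\alpha)+\pi t^2|k|^2\big).
\]
With $t=-(\nu+\alpha)/|k|^2$ this becomes $\|F_\nu\|\leq M\exp(-\pi(\nu+\alpha)^2/|k|^2)$.

Choose $\nu_0\in\alpha_0+\ZZ$ with $|\nu_0+\alpha|\leq1/2$. Then
\[
\Big\|\frac{\partial_kF}{2\pi i}-\nu_0F\Big\|\leq2M\sum_{j\geq1}j\,e^{-\pi(j-1/2)^2/|k|^2}\leq2Me^{-\pi/(4|k|^2)}\sum_{j\geq1}j\,e^{-\pi j(j-1)},
\]
and the last sum is less than $3/2$.
\end{proof}

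\section{The Euler discriminant}\label{sec:disc}

\subsection{The statement}

Let $Z$ be a positive-dimensional irreducible component of $T(e)$, and let $Z^*$ be its closure in $\PP(V)\times S^*$. By semicontinuity, $Z$ is open in $Z^*$, and $e(D_t)<e$ at every point $t\in T$ of $Z^*\setminus Z$.

\begin{theorem}\label{thm:disc}
There are a smooth projective variety $\tilde Z$, a birational morphism $\mu\colon\tilde Z\to Z^*$, a divisor $R$ on $\tilde Z$ and an ample $\QQ$-divisor class $H$ on $Z^*$ such that
\begin{enumerate}
\item $R-\mu^*H$ is nef;
\item $R$ is effective, with support $\mu^{-1}(Z^*\setminus Z)$.
\end{enumerate}
\end{theorem}

We construct $R$ in \S\ref{ss:construction}. Statement (1) is proved in \S\ref{ss:class}, and (2) in \S\ref{ss:support} and \S\ref{ss:cusp}.

\subsection{The construction}\label{ss:construction}

With $C_0$ as in Lemma~\ref{lem:beta}, fix an odd integer $n\geq3$ such that
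\begin{equation}\label{eq:n}
C_0/n^2\leq\pi/16.
\end{equation}
We use multiplication by $n$ to approximate the metric \eqref{eq:norm} by an algebraic model, as in Tate's construction of canonical heights.

Choose $\ol\cA$ so that the morphism $\cA\to\PP(V^\vee)$ given by the sections $[n]^*\theta_a$ extends to it. Let $\Theta_n$ be the pull-back of $\cO(1)$ to $\ol\cA$. It is a globally generated extension of $[n]^*\Theta$. By \eqref{eq:cube}, $\varsigma:=\vartheta^{n^2}$ is a rational section of
\[
\cO_{\PP(V)}(n^2)\boxtimes\big(\Theta_n\otimes(\det\ol E)^{(n^2-1)/2}\big).
\]

Take the closure of the graph of the family over $Z$ in $Z^*\times_{S^*}\PP(\ol\cC)$. By flattening and resolution of singularities, we can choose $\mu\colon\tilde Z\to Z^*$ so that the strict transform $\tilde\Gamma$ of this closure is flat over $\tilde Z$, and so that $\mu^{-1}(Z^*\setminus Z)$ is the support of a divisor. Let $X\to\tilde\Gamma$ be a projective resolution on which the preimage of this divisor has simple normal crossings. Let $f\colon X\to\tilde Z$ be the projection.

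We define
\begin{equation}\label{eq:R}
R:=\sum_{f(W)\neq\tilde Z}\ord_W(\varsigma)\,f_*\big(c_g(Q)\cap[W]\big),
\end{equation}
where $W$ runs over the prime divisors of $X$ that do not dominate $\tilde Z$. Each push-forward is a class of dimension $\dim Z-1$ on $f(W)$. It is therefore a well-defined multiple of $f(W)$ if $f(W)$ is a divisor, and zero otherwise. So $R$ is a divisor, not only a divisor class.

\subsection{The class}\label{ss:class}

Over $S$ the section $\varsigma$ is regular, with zero set $\cD$. Let $W$ be a component of its divisor that dominates $\tilde Z$. By Lemma~\ref{lem:cosection}, $r$ vanishes on $\cO(-1)$ at the generic point of $W$, and hence on all of $W$. So $Q|_W$ has a surjective cosection, and $c_g(Q)\cap[W]=0$.

Adding these components to \eqref{eq:R} thus does not change its class. With $h=c_1(\cO_{\PP(V)}(1))$, the projection formula and Proposition~\ref{prop:degree}(1) give
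\[
[R]=\mu^*H+f_*\big(c_1(\Theta_n)\,c_g(Q)\cap[X]\big),\qquad H:=e\cdot\Big(n^2h+\frac{n^2-1}{2}\lambda\Big).
\]
The class $H$ is ample because $e>0$.

The second term can be computed on $\tilde\Gamma$, which is flat over $\tilde Z$. Its degree on a smooth complete curve $C\to\tilde Z$ is therefore
\[
\int_{[\tilde\Gamma\times_{\tilde Z}C]}c_{g+1}(Q\oplus\Theta_n).
\]
This is non-negative, since $Q\oplus\Theta_n$ is nef of rank $g+1$ and the cycle is effective of dimension $g+1$. This proves Theorem~\ref{thm:disc}(1).

\subsection{The support}\label{ss:support}

Let $P\subset\tilde Z$ be a prime divisor. Let $B\subset\tilde Z$ be a general complete intersection curve of very ample divisors, with $B=\tilde Z$ if $\dim Z=1$, and choose $b\in B\cap P$. By Bertini's theorem, $X_B=f^{-1}(B)$ is smooth and irreducible, and is transverse to the finitely many divisors involved. Hence
\begin{equation}\label{eq:mult}
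\mult_PR=\sum_{W\subset X_b}\ord_W(\varsigma)\,c(W),
\end{equation}
where the orders are now taken on $X_B$.

Suppose first that $b$ lies over $S$. Near $X_b$, the variety $X_B$ is a resolution of the graph of the family over $B$, and $\ord_W(\varsigma)=n^2\ord_W(\vartheta)$. By Lemma~\ref{lem:special}, $\mult_PR$ is zero if $\mu(b)\in Z$ and positive otherwise.

Suppose next that $b$ lies over $S^*\setminus S$. We will prove the following.

\begin{lemma}\label{lem:cusp}
In this case, every component $W$ of $X_b$ with $\ord_W(\varsigma)\leq0$ has $c(W)=0$.
\end{lemma}

All $c(W)$ are non-negative because $Q$ is nef. At least one is positive, because $\sum m_Wc(W)=e>0$. So Lemma~\ref{lem:cusp} and \eqref{eq:mult} give $\mult_PR>0$, which completes the proof of Theorem~\ref{thm:disc}(2).

\subsection{Proof of Lemma~\ref{lem:cusp}}\label{ss:cusp}

We construct a surjective cosection of $Q|_W$.

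\smallskip
\noindent\textbf{Step 1: A short vanishing cycle.}
Let $q$ be a coordinate on $B$ at $b$, and put $\ell=\log(1/|q|)$. The monodromy around $b$ is unipotent and non-trivial. By the nilpotent orbit theorem \cite{Sc73}, there is a chart in which
\begin{equation}\label{eq:orbit}
\tau=\frac{\log q}{2\pi i}\begin{pmatrix}K&0\\0&0\end{pmatrix}+\tau_0(q).
\end{equation}
Here $K$ is a positive definite integral matrix of size $g'\geq1$, the matrix $\tau_0$ is holomorphic at $q=0$, and the lower right block of $\im\tau_0(0)$ is positive definite. The forms $dz_1,\dots,dz_g$ are a frame of $\ol E$. The vanishing cycles are the elements of $\Lambda\cap(\RR^{g'}\times0)$.

A lattice vector has length given by
\[
|\tau m+k|^2=Y[m]+Y^{-1}[(\re\tau)m+k].
\]
For small $q$, the matrix $Y$ is bounded below by a positive constant, and above by a constant times $\diag(\ell,\dots,\ell,1,\dots,1)$ with $g'$ entries $\ell$. So all lattice vectors outside $\RR^{g'}\times0$ have length bounded below by a positive constant. For $k=(k',0)$ we have, uniformly in $k'$,
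\[
|k|^2=(1+o(1))\,\frac{2\pi}{\ell}\,K^{-1}[k'].
\]
Fix a non-zero vanishing cycle $k$ that minimizes $K^{-1}[k']$. Then $\rho\to0$ as $q\to0$, and
\begin{equation}\label{eq:short}
|k|^2\leq2\rho^2\leq1\qquad\text{for all small }q.
\end{equation}

\smallskip
\noindent\textbf{Step 2: A lower bound for $\vartheta$.}
Choose a point of $W$ that lies on no other component of $X_b$ or of the divisor of $\varsigma$. Let $\Omega\subset X_B$ be a small polydisc around it. Since $\ord_W(\varsigma)\leq0$, the norm of $\varsigma$ in any continuous metric is bounded below by a positive constant on $\Omega\setminus W$.

We use the Fubini--Study metrics on $\cO_{\PP(V)}(1)$ and on $\Theta_n$, and the metric on $\det\ol E$ for which $dz_1\wedge\dots\wedge dz_g$ has norm one. At a point over $x\in\cA$, the isometry \eqref{eq:cube} shows that this norm of $\varsigma$ equals
\[
\det(2Y)^{-(n^2-1)/4}\,\frac{\|\vartheta(x)\|^{n^2}}{\beta(nx)}.
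\]
Since $\det Y$ is bounded below, Lemma~\ref{lem:beta} and \eqref{eq:n} give a constant $c_1>0$ with
\begin{equation}\label{eq:lower}
\|\vartheta\|\geq c_1\exp\Big(-\frac{\pi}{16\rho^2}\Big)\qquad\text{on }\Omega\setminus W.
\end{equation}

\smallskip
\noindent\textbf{Step 3: A local cosection.}
Let $\sigma$ be a period along $k$ on $\Omega$, as in Proposition~\ref{prop:extension}(2). The ratio
\[
\psi=\frac{\sigma(j^1\vartheta)}{2\pi i\;r(j^1\vartheta)}
\]
is a holomorphic function on $\Omega\setminus W$. On every fiber, $\sup\|\vartheta\|\leq\sup\beta\leq C_0\rho^{-g}$. Combining \eqref{eq:period}, Lemma~\ref{lem:fourier}, \eqref{eq:short} and \eqref{eq:lower}, we obtain
\[
\dist(\psi,\alpha_0+\ZZ)\leq\frac{3C_0}{c_1}\,\rho^{-g}\exp\Big(-\frac{\pi}{8\rho^2}+\frac{\pi}{16\rho^2}\Big).
\]
The right side tends to zero as $q\to0$.

After shrinking $\Omega$, this distance is everywhere less than $1/2$. Since $\Omega\setminus W$ is connected, $\psi$ tends to a single constant $\nu$ along $W$. The functional $\sigma-2\pi i\nu r$ restricts to $2\pi i(\psi-\nu)r$ on $\cO(-1)$. It therefore vanishes on $\cO(-1)$ along $W\cap\Omega$.

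\smallskip
\noindent\textbf{Step 4: Gluing.}
If $r$ vanishes identically on $\cO(-1)|_W$, then $r$ is the required cosection. Assume that it does not.

Near each point of $W$, consider the functionals $\sigma+cr$, where $\sigma$ is a period along $k$ and $c\in\CC$. By Proposition~\ref{prop:extension}(2), they are holomorphic on $\ol\cC$ and form a locally constant sheaf of $\CC$-torsors on $W$. By our assumption, at most one germ at each point vanishes on $\cO(-1)|_W$.

The set of points at which such a germ exists is non-empty by Step 3. It is open and closed by the identity theorem, so it is all of the connected manifold $W$. These germs glue to a cosection of $Q|_W$, which is surjective because it is surjective on $\ol E$. Hence $c(W)=0$. \qed

\section{Affineness}\label{sec:affine}

\subsection{A numerical criterion}

The morphism $\mu$ in Theorem~\ref{thm:disc} need not be an isomorphism over $Z$, and $R$ need not be ample. The following criterion allows for both. Its proof combines Fujita's vanishing theorem with the d\'evissage used for Chevalley's theorem.

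\begin{lemma}\label{lem:criterion}
Let $Z$ be a dense open subset of a projective variety $Z^*$, and let $H$ be an ample $\QQ$-divisor class on $Z^*$. Let $\mu\colon\tilde Z\to Z^*$ be a surjective morphism of projective varieties. Suppose that $R$ is an effective Cartier divisor with support $\mu^{-1}(Z^*\setminus Z)$ and that $R-\mu^*H$ is nef. Then $Z$ is affine.
\end{lemma}

\begin{proof}
The hypothesis passes to any closed subvariety of $Z^*$ that meets $Z$, by restricting to a component of its preimage that dominates it. By induction on the dimension and Chevalley's theorem, we may assume that every proper closed subscheme of $Z$ is affine.

Let $\cO(1)$ be an ample line bundle whose class is a multiple of $H$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{La04}, there is a very ample line bundle $L$ on $\tilde Z$ with $H^1(\tilde Z,L\otimes L')=0$ for every nef $L'$. For fixed $m$, the bundle $\cO(jR)\otimes\mu^*\cO(-m)$ is nef for $j\gg0$. Therefore
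\[
H^1\big(\mu^{-1}Z,\,L\otimes\mu^*\cO(-m)\big)=\varinjlim_jH^1\big(\tilde Z,\,L(jR)\otimes\mu^*\cO(-m)\big)=0.
\]
The sheaf $\cG=(\mu_*L)|_Z$ is torsion free of some rank $a>0$. By the Leray spectral sequence, $H^1(Z,\cG(-m))=0$ for all $m$.

Let $\mathcal I\subset\cO_Z$ be a non-zero coherent ideal. For $m\gg0$, the sheaf $\mathcal Hom(\cG(-m),\mathcal I^{\oplus a})$ is globally generated. A general section is an isomorphism at the generic point, and gives an exact sequence
\[
0\longrightarrow\cG(-m)\longrightarrow\mathcal I^{\oplus a}\longrightarrow\mathcal T\longrightarrow0
\]
with $\mathcal T$ a coherent sheaf on a proper closed subscheme. That subscheme is affine, so $H^1(Z,\mathcal T)=0$. Hence $H^1(Z,\mathcal I)=0$, and $Z$ is affine by Serre's criterion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

The range of $e$ is given by Proposition~\ref{prop:degree}. Semicontinuity holds on $T$ by Lemma~\ref{lem:special}, and descends along the finite surjection $T\to\bM_\bd$.

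For even types, Theorem~\ref{thm:disc} and Lemma~\ref{lem:criterion} show that every irreducible component of $T(e)$ is affine, so $T(e)$ is affine. By \S\ref{sss:even}, the same holds for every type. Since $T(e)\to\bM_\bd(e)$ is finite and surjective, $\bM_\bd(e)$ is affine. \qed

\section{Applications and an example}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:nodal}}\label{ss:nodal}

It suffices to treat the locus $T^\delta\subset T$ of divisors with exactly $\delta$ nodes and no other singularities. Having at worst nodes is an open condition. By Proposition~\ref{prop:degree}(3), $T^\delta$ is therefore open in $T(N-\delta)$, and $T^0=T(N)$. This settles the case $\delta=0$.

Let $\delta\geq1$. Consider the tuples $(t,x_1,\dots,x_\delta)$ with $t\in T(N-\delta)$ and with $x_1,\dots,x_\delta$ distinct nodes of $D_t$. Let $\Sigma$ be their reduced closure in the $\delta$-fold fiber power of $\cA$ over $T(N-\delta)$. It is projective over the affine scheme $T(N-\delta)$.

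At every point of $\Sigma$, the $x_i$ are singular points of $D_t$. The product of the Hessian determinants of $\vartheta$ at the $x_i$ is thus a section of
\[
\bigotimes_{i=1}^\delta\big(x_i^*\cL^{g}\otimes\lambda^2\big).
\]
This line bundle is relatively ample, so the locus $\Sigma^\circ\subset\Sigma$ where the section is non-zero is affine.

At a point of $\Sigma^\circ$ the $x_i$ are nodes. They are distinct, because a non-degenerate critical point does not split under deformation. By Proposition~\ref{prop:degree}(3), $D_t$ has no other singular point. So $\Sigma^\circ$ is exactly the preimage of $T^\delta$ in $\Sigma$, and $\Sigma^\circ\to T^\delta$ is finite and surjective. Hence $T^\delta$ is affine. \qed

\subsection{Proof of Corollary~\ref{cor:jumps}}\label{ss:jumps}

Let $e$ be the generic value on $B$, and let $B^\circ\subset B$ be the open set where it is attained. Since $\bM_\bd(e)$ is affine and $\bM_\bd$ is separated, the inclusion $\bM_\bd(e)\to\bM_\bd$ is an affine morphism. By base change, so is $B^\circ\to B$. The complement of a dense open set with affine inclusion is empty or of pure codimension one. This proves (1).

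For (2), replace $B$ by a closed subvariety of dimension $m$ that is generically finite over its image in $\bM_\bd$, and let $I$ be this image. If $m>0$, the generic stratum of $I$ is affine and hence is not all of $I$. Its complement contains a complete subvariety of dimension $m-1$, on which $e$ is everywhere smaller than the generic value. Repeating this argument produces $m+1$ distinct values. \qed

\subsection{Other ambient varieties}\label{ss:example}

The next example is a quotient of the fibrations of Kodaira \cite{Ko67} and Atiyah \cite{At69}.

\begin{proposition}
There is a smooth projective surface carrying a non-isotrivial family of smooth ample curves parameterized by a complete curve.
\end{proposition}

\begin{proof}
Let $C_1$ be a curve of genus three with a free involution $\jmath$, and let $p\colon C\to C_1$ be the \'etale cover with group $H_1(C_1,\ZZ/2)$. The curve
\[
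\{(x,y)\in C\times C\mid p(y)=\jmath\,p(x)\}
\]
is symmetric, \'etale over both factors, and disjoint from the diagonal. Its class is divisible by two, because $p^*$ kills $H^1$ and $H^2$ modulo two. Let $M$ be a square root.

The pull-back of $M$ under the exchange of factors differs from $M$ by a symmetric $2$-torsion bundle $\eta\boxtimes\eta$. Twisting by $\eta\boxtimes\cO$, we may assume that $M$ is symmetric. The exchange then lifts to an automorphism $\iota$ of the associated double cover $\mathcal X\to C\times C$. Composing with the deck transformation if necessary, we may assume that $\iota$ is the identity over the diagonal. Then $\iota^2=1$ and the fixed locus is a smooth curve, so $\mathcal X/\iota$ is a smooth surface.

The fibers $\mathcal X_b=\{x=b\}$, for $b\in C$, are smooth double covers of $C$ with moving branch points, so they form a non-isotrivial family. The curves $\mathcal X_b$ and $\iota(\mathcal X_b)$ meet only at fixed points of $\iota$, and transversally. Hence $\mathcal X_b$ embeds in $\mathcal X/\iota$. Its image is ample, because it pulls back to $\{x=b\}+\{y=b\}$.
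\end{proof}

\end{document}
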